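\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Basic assumptions}

\numberwithin{equation}{section}

\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cU{\mathcal{U}}
\newcommand\BR{\mathbb{R}}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\One{\mathbf{1}}
\newcommand\Dom{\mathrm{Dom}}
\newcommand\Ric{\mathrm{Ric}}
\newcommand\Xat{X^k_{\mathrm{at}}}
\newcommand\norm[2]{\Vert #1\Vert_{#2}}
\newcommand\opnorm[2]{|\!|\!| #1 |\!|\!|_{#2}}

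\begin{document}

\title[A short proof of the atomic decomposition]
{A short proof of the atomic decomposition \\ of Hardy type spaces \\
on manifolds with spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete connected noncompact Riemannian manifold with
spectral gap. Mauceri, Meda and Vallarino showed that if $M$ has $C^k$
bounded geometry, then their Hardy type space $X^k(M)$ is generated by
atoms orthogonal to the $k$-quasi-harmonic functions. We give a short
proof of this theorem, which involves no large balls and no decay
estimates for the resolvent. Besides the spectral gap, it requires only
a lower bound for the Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction} \label{s: intro}

Let $M$ be a complete connected noncompact Riemannian manifold, and let
$\cL$ be its nonnegative Laplace--Beltrami operator, regarded as a self
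adjoint operator on $L^2(M)$. Two hypotheses are in force throughout:
the Ricci curvature has a lower bound, and the infimum $b$ of the
spectrum of $\cL$ is positive. They hold, for instance, on hyperbolic
spaces, and they force the volume of balls to grow exponentially.

A.~Carbonaro, G.~Mauceri and S.~Meda \cite{CMM} defined a Hardy space
$H^1(M)$ by means of classical atoms living on balls of radius at
most~$1$. To obtain endpoint estimates for operators that are singular
also at infinity, Mauceri, Meda and M.~Vallarino \cite{MMV1} passed to
the smaller spaces
$$
X^k(M)=\cU^k H^1(M), \qquad \cU=\cL\,(\sigma\cI+\cL)^{-1},
\qquad k=1,2,\ldots,
$$
where $\sigma$ is a positive number determined by the volume growth.
In answer to a question of E.M.~Stein, they proved in
\cite[Theorem~4.3]{MMV2} that $X^k(M)$ is itself an atomic space. Its
atoms are the atoms of $H^1(M)$ that are orthogonal to every $V$ such
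that $\cL^kV$ is constant near the supporting ball. Their theorem
assumes $C^k$ bounded geometry, that is, positive injectivity radius and
uniform bounds for $\nabla^j\Ric$, $0\le j\le k$. For $k\ge2$, bounds on
derivatives of the curvature are retained in later work: see
\cite[Section~1]{MMV3} and, for a variant of $X^k(M)$,
\cite[Theorem~4.13]{MaMV}.

Our aim is to give a simpler proof of the atomic decomposition
(Theorem~\ref{t: main}). It applies to every $k$ and every $\sigma>0$
under the two hypotheses of the first paragraph alone.

The only earlier proof that we know of is the one in \cite{MMV2}. It is
an induction on~$k$, and it relies on a multiplier theorem for $H^1(M)$
from \cite{MMV1}. The resolvent is expanded, with the help of Bessel
functions, into pieces that travel farther and farther, and their decay
is played against the growth of the volume. This produces atoms on large
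balls. These are then cut into small ones by means of chains of balls and
smooth partitions of unity, which is where the derivatives of the
curvature come in.

We replace all these steps by one identity. Let $\cP$ be a smoothing
function of $\cL$ with finite propagation. For each $H^1$-atom $a$, the
formula for a finite geometric sum gives
\begin{equation} \label{f: identity}
\cU^k a=(\cI-\cP)a-\cL^{-1}(\cI-\cP)g
+\sigma^{-k}\cL^k\cP a-\sigma^{-k}\cL^{k+1}\cP h,
\end{equation}
where $g$ and $h$ are polynomials in the resolvent applied to $a$. The
long range behaviour of $\cU^k$ is now confined to $g$ and $h$. For a
suitable $\cP$, the operators acting on these two functions have enough
smoothing and cancellation to produce a sum of atoms from an
\emph{arbitrary} function, with coefficients controlled by its $L^1$
norm. So it is enough to know that the resolvent is bounded on $L^1(M)$.
The other two terms live on a ball of radius~$1$.

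The remaining ideas are borrowed. The use of the wave equation to
localise functions of $\cL$ goes back to \cite{CGT}. Multipliers with
compactly supported Fourier transform serve to manufacture atoms adapted
to an operator in \cite{HLMMY,AMM,DKKP}, for doubling measures, and
reproducing formulae truncated at unit scale are used in \cite{CMcM}.
Operators like $\cI-\cP$ occur in an alternative description of $X^k(M)$
reported at the end of \cite[Section~3]{MMV1}. Our treatment of the first
term in \eqref{f: identity} is a version of the local part of the proof
in \cite[Section~6]{MMV2}. Section~\ref{s: atoms} and the easy inclusion
in Theorem~\ref{t: main} also follow \cite{MMV2}. We prove everything
that we need, except for four classical facts listed in
Section~\ref{s: background}.

The paper is arranged as follows. Section~\ref{s: background} contains
these facts and the definition of $X^k(M)$, and Section~\ref{s: atoms}
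introduces the atoms. In Section~\ref{s: main} we deduce the theorem from
an estimate for $\cU^ka$, which is proved in Section~\ref{s: proof}.

The positive integer $k$ and the positive number $\sigma$ are fixed once
and for all. The letter $C$ stands for a positive constant, not
necessarily the same at each occurrence. It may depend on $M$, $k$,
$\sigma$ and the spectral multiplier at hand, but never on a ball, a
scale or a function on $M$. The operator norm on $L^2(M)$ is written
$\opnorm{\cdot}{2}$.

\section{Definitions and background material} \label{s: background}

We write $n$ for the dimension of $M$, $\mu$ for its Riemannian measure,
$B(p,r)$ for the open ball with centre $p$ and radius $r$, and $\cD$ for
$\sqrt{\cL}$. A function is \emph{supported in} a ball if it vanishes
almost everywhere outside it. Geodesic spheres are null sets, so that the
closed ball would do equally well.

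\begin{assumptions} \label{a: basic}
The manifold $M$ is complete, connected and noncompact, and
\begin{enumerate}
\item[(i)] $b>0$;
\item[(ii)] $\Ric\ge-\kappa^2$ for some $\kappa>0$.
\end{enumerate}
\end{assumptions}

By (i), the operator $\cL^{-1}$ is bounded on $L^2(M)$. As on every
manifold, $\e^{-t\cL}$ has a smooth positive kernel $K_t$ and is a
contraction of $L^q(M)$ for $1\le q\le\infty$. We shall use the following
classical facts.
\begin{enumerate}
\item[(a)] \emph{Volume comparison} (Bishop--Gromov, see
\cite[Theorem~3.10]{Ch}). For all $x$ in $M$,
\begin{equation} \label{f: volume}
\mu\bigl(B(x,R)\bigr)\le C\,(R/r)^n\,\mu\bigl(B(x,r)\bigr),
\qquad 0<r\le R\le3.
\end{equation}
\item[(b)] \emph{The Li--Yau bound.} For all $x$ and $y$ in $M$,
\begin{equation} \label{f: LY}
K_t(x,y)\le C\,\mu\bigl(B(x,\sqrt t)\bigr)^{-1}, \qquad 0<t\le1.
\end{equation}
This is the average over $z\in B(x,\sqrt t)$ of the Harnack inequality
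$K_t(x,y)\le C\,K_{2t}(z,y)$ of \cite[Section~2]{LY}.
\item[(c)] \emph{The reverse Poincar\'e inequality}
\cite[Section~4.7]{BGL}. For all $v$ in $C_c^\infty(M)$ and $t>0$,
\begin{equation} \label{f: gradient}
|\e^{-t\cL}v|^2+2t\,\e^{-2\kappa^2t}\,|\nabla\e^{-t\cL}v|^2
\le\e^{-t\cL}\bigl(|v|^2\bigr).
\end{equation}
\item[(d)] \emph{Finite propagation speed} \cite{CGT}. If $f\in L^2(M)$
is supported in $B(p,r)$ and $s$ is real, then $\cos(s\cD)f$ is supported
in $B(p,r+|s|)$.
\end{enumerate}

Given a ball $B$, let $L^2_0(B)$ be the space of square integrable
functions that are supported in $B$ and have integral $0$.

\begin{definition}
An \emph{$H^1$-atom} associated to $B$ is a function $a$ in $L^2_0(B)$
with $\norm{a}{2}\le\mu(B)^{-1/2}$; in particular, $\norm{a}{1}\le1$. It
is \emph{admissible} if the radius of $B$ is at most~$1$. The space
$H^1(M)$ consists of the sums $f=\sum_jc_ja_j$ in $L^1(M)$, where the
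$a_j$ are admissible $H^1$-atoms and $\sum_j|c_j|<\infty$. The infimum of
$\sum_j|c_j|$ over these representations is $\norm{f}{H^1}$.
\end{definition}

\begin{remark} \label{r: scale}
Allowing only radii at most $3/4$ gives the same space, with an
equivalent norm. This is a special case of a result of \cite{CMM}; here
is a proof.

Let $a$ be an $H^1$-atom associated to $B=B(p,r)$, with $3/4<r\le1$, and
let $\{z_i\}$ be a maximal subset of $B$ with mutual distances at least
$1/4$. The balls $B(z_i,1/8)$ are disjoint and
$B(z_i,1/8)\subset B(p,2)\subset B(z_i,3)$, so that there are at most $C$
points $z_i$, by \eqref{f: volume}. Partition $B$ into Borel sets
$E_i\subset B(z_i,1/4)$, and put $B_0=B(p,1/4)$. Then $a$ is the sum of
the functions
$$
a_i=\One_{E_i}\,a-\frac{\One_{B_0}}{\mu(B_0)}\int_{E_i}a\wrt\mu.
$$
Let $B_i$ be the ball of radius $3/4$ centred at a midpoint between $p$
and $z_i$. It contains $E_i$ and $B_0$. Hence $a_i$ is in $L^2_0(B_i)$,
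and $\norm{a_i}{2}\le2\,\mu(B_0)^{-1/2}\le C\,\mu(B_i)^{-1/2}$ by
\eqref{f: volume}, since $B_i\subset B(p,2)$.
\end{remark}

Now set
$$
\cR=\sigma\,(\sigma\cI+\cL)^{-1}
=\sigma\int_0^\infty\e^{-\sigma t}\,\e^{-t\cL}\wrt t
\qquad\text{and}\qquad
\cU=\cI-\cR.
$$
The operator $\cR$ preserves positivity and is a contraction of every
$L^q(M)$, so that $\cU$ is bounded on $L^1(M)$. On $L^2(M)$ we have
$\cU=\sigma^{-1}\cL\cR$, and $\cU$ has the bounded inverse
$\cI+\sigma\cL^{-1}$.

\begin{remark}
A standard truncation argument shows that $\cU$ is injective on $L^1(M)$.
Let $f\in L^1(M)$ be real, with $\cR f=f$, and put $f_c=\max(f-c,0)$ for
$c\ge0$. Then $\cR f_c\ge\max(\cR f-c,0)=f_c$, and equality holds because
$\cR$ is a contraction of $L^1(M)$. Thus $\cU$ annihilates $f_0-f_1$,
which is bounded and integrable, hence in $L^2(M)$. Therefore $f_0=f_1$,
that is, $f\le0$. The same applies to $-f$.
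\end{remark}

\begin{definition}
The space $X^k(M)$ is $\cU^kH^1(M)$, with the norm
$\norm{\cU^kf}{X^k}=\norm{f}{H^1}$.
\end{definition}

The space considered in \cite{MMV2} corresponds to $\sigma=\beta^2$,
where $2\beta$ is the exponential rate of growth of the volume.

\section{Special atoms} \label{s: atoms}

\begin{definition}
For a ball $B$, the space $Q_B^k$ of \emph{$k$-quasi-harmonic} functions
consists of those $V$ in $L^2(M)$ for which the distribution $\cL^kV$ is
constant near $\overline B$. Its orthogonal complement in $L^2(M)$ is
written $(Q_B^k)^\perp$.
\end{definition}

Let $m$ be a positive integer. If $w\in\Dom(\cL^m)$ is supported in $B$,
then so is $\cL^mw$, and for every $V$ that is smooth near $\overline B$
\begin{equation} \label{f: Green}
\int_B(\cL^mw)\,V\wrt\mu=\int_Bw\,\cL^mV\wrt\mu.
\end{equation}
To see this, replace $V$ by a function in $C_c^\infty(M)$ that agrees
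with it near $\overline B$, and use the symmetry of $\cL^m$.

\begin{proposition} \label{p: cancellation}
Let $B$ be a ball.
\begin{enumerate}
\item[(i)] If $A$ is in $(Q_B^k)^\perp$, then $\cL^{-j}A$ is in
$L^2_0(B)$ for $j=0,\ldots,k$.
\item[(ii)] If $u$ is in $L^2_0(B)\cap\Dom(\cL^k)$, then $\cL^ku$ is in
$(Q_B^k)^\perp$.
\end{enumerate}
\end{proposition}

\begin{proof}
First we prove (i). If $v\in C_c^\infty(M)$ is constant near
$\overline B$, then $\cL^{-j}v$ is in $Q_B^k$, whence
$(\cL^{-j}A,v)=(A,\cL^{-j}v)=0$. The functions $v$ that vanish near
$\overline B$ show that $\cL^{-j}A$ is supported in $B$. One that equals
$1$ near $\overline B$ then shows that its integral is $0$.

As for (ii), every $V$ in $Q_B^k$ is smooth near $\overline B$ by
elliptic regularity. By \eqref{f: Green}, the inner product $(\cL^ku,V)$
is a multiple of $\int_Bu\wrt\mu$, which is $0$.
\end{proof}

\begin{definition}
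An \emph{$X^k$-atom} associated to $B$ is a function $A$ in
$(Q_B^k)^\perp$ with $\norm{A}{2}\le\mu(B)^{-1/2}$. It is
\emph{admissible} if the radius of $B$ is at most $1$. The space
$\Xat(M)$ and its norm are defined in the same way as $H^1(M)$ and its
norm, with admissible $X^k$-atoms in place of admissible $H^1$-atoms.
\end{definition}

By Proposition~\ref{p: cancellation}~(i), an $X^k$-atom associated to $B$
is supported in $B$, and is an $H^1$-atom. Hence $\Xat(M)$ is contained
in $H^1(M)$, and the definition agrees with that of \cite{MMV2}. We set
$\norm{F}{\Xat}=\infty$ if $F$ is not in $\Xat(M)$. If the radius of $B$
is at most $1$, then clearly
\begin{equation} \label{f: one atom}
\norm{F}{\Xat}\le\mu(B)^{1/2}\,\norm{F}{2}
\qquad\forall F\in(Q_B^k)^\perp.
\end{equation}
Moreover, if $F=\sum_jF_j$ in $L^1(M)$ or in $L^2(M)$, then
\begin{equation} \label{f: subadditive}
\norm{F}{\Xat}\le\sum_j\norm{F_j}{\Xat}.
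\end{equation}
Indeed, $\norm{F_j}{1}\le\norm{F_j}{\Xat}$. So, when the right-hand side
is finite, the series converges absolutely to $F$ in $L^1(M)$, and we may
merge nearly optimal decompositions of the~$F_j$.

\section{The atomic decomposition of
\texorpdfstring{$X^k(M)$}{Xk(M)}} \label{s: main}

The theorem rests on the next lemma, whose proof occupies
Section~\ref{s: proof}.

\begin{lemma} \label{l: main}
There exists a constant $C$ such that $\norm{\cU^ka}{\Xat}\le C$ for
every $H^1$-atom $a$ associated to a ball of radius at most $3/4$.
\end{lemma}

\begin{theorem} \label{t: main}
Let $M$ satisfy the Basic assumptions~\ref{a: basic}, let $k$ be a
positive integer and let $\sigma>0$. Then $X^k(M)=\Xat(M)$, and for some
constant $C$
$$
C^{-1}\,\norm{F}{\Xat}\le\norm{F}{X^k}
\le\opnorm{\cU^{-k}}{2}\,\norm{F}{\Xat}
\qquad\forall F\in X^k(M).
$$
\end{theorem}

On a manifold with $C^k$ bounded geometry the Ricci tensor is bounded.
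Thus the choice $\sigma=\beta^2$ gives \cite[Theorem~4.3]{MMV2}, with the
same constant on the right.

\begin{proof}
If $A$ is an $X^k$-atom associated to $B$, then
$\cU^{-k}A=(\cI+\sigma\cL^{-1})^kA$ is in $L^2_0(B)$ by
Proposition~\ref{p: cancellation}~(i). So
$\cU^{-k}A/\opnorm{\cU^{-k}}{2}$ is an $H^1$-atom associated to $B$.
Now let $F=\sum_jc_jA_j$ be a decomposition of $F\in\Xat(M)$, and put
$f=\sum_jc_j\,\cU^{-k}A_j$. Then
$\norm{f}{H^1}\le\opnorm{\cU^{-k}}{2}\sum_j|c_j|$, and $\cU^kf=F$ because
$\cU$ is bounded on $L^1(M)$. Hence $F$ is in $X^k(M)$, and the second
inequality follows.

Conversely, let $F=\cU^kf$ with $f$ in $H^1(M)$. By Remark~\ref{r: scale}
we may write $f=\sum_jc_ja_j$, where the $a_j$ are as in
Lemma~\ref{l: main} and $\sum_j|c_j|\le C\,\norm{f}{H^1}$. Then
$F=\sum_jc_j\,\cU^ka_j$ in $L^1(M)$. By \eqref{f: subadditive} and the
lemma, $\norm{F}{\Xat}\le C\,\norm{f}{H^1}=C\,\norm{F}{X^k}$.
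\end{proof}

\begin{remark}
It follows that $X^k(M)$ does not depend on $\sigma$, and that $\cU$ is
bounded on $H^1(M)$ for every $\sigma>0$. In \cite{MMV2} these two facts,
for $\sigma>\beta^2-b$, are ingredients of the proof, and they come from
the multiplier theorem of \cite{MMV1}.
\end{remark}

\section{Proof of Lemma~\ref{l: main}} \label{s: proof}

We need two lemmata on functions of $\cD$ at a single scale $t$. The
first provides the size condition, and the second turns it into an
estimate in $\Xat(M)$.

\begin{lemma} \label{l: size}
Let $\psi$ be a continuous function on $\BR$ that is
$O(|\lambda|^{-n-1})$ at infinity. If $0<r\le t\le1$ and $f\in L^2(M)$ is
supported in $B(p,r)$, then
$$
\norm{\psi(t\cD)f}{2}
\le C\,\delta\,\mu\bigl(B(p,t)\bigr)^{-1/2}\,\norm{f}{1},
$$
where $\delta=1$ in general, and $\delta=r/t$ if $f$ has integral $0$.
\end{lemma}

\begin{proof}
Write $B=B(p,t)$. Take $s$ in $(0,1]$ and $v$ in $C_c^\infty(M)$ with
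$\norm{v}{2}\le1$, and put $u=\e^{-s^2t^2\cL}v$. If $x$ is in $B$, then
$B\subset B(x,2t)$, so that \eqref{f: gradient}, \eqref{f: LY} and
\eqref{f: volume} give
$$
|u(x)|^2+s^2t^2\,|\nabla u(x)|^2
\le C\,\mu\bigl(B(x,st)\bigr)^{-1}\le C\,s^{-n}\,\mu(B)^{-1}.
$$
Now $\int_M(\e^{-s^2t^2\cL}f)\,v\wrt\mu=\int_Mf\,u\wrt\mu$. When $f$ has
integral $0$, we may replace $u$ in this formula by $u-u(p)$, whose
modulus on $B(p,r)$ is at most $r\sup_B|\nabla u|$. In either case,
taking the supremum over $v$, we find that
$$
\norm{\e^{-s^2t^2\cL}f}{2}
\le C\,\delta\,s^{-n/2-1}\,\mu(B)^{-1/2}\,\norm{f}{1}.
$$
Next,
$$
|\psi(\lambda)|\le C\int_0^{1/(1+|\lambda|)}s^n\wrt s
\le C\int_0^1s^n\,\e^{-s^2\lambda^2}\wrt s
\qquad\forall\lambda\in\BR.
$$
By the spectral theorem and Minkowski's inequality,
$$
\norm{\psi(t\cD)f}{2}\le C\int_0^1s^n\,\norm{\e^{-s^2t^2\cL}f}{2}\wrt s.
$$
The lemma follows, since $s^{n/2-1}$ is integrable on $(0,1)$.
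\end{proof}

Denote by $\cE$ the class of even entire functions of exponential type at
most $1$ that are bounded on $\BR$ and are $O(\lambda^{2k+2})$ at the
origin. Denote by $\cE_0$ the subclass of those that are also
$O(|\lambda|^{-n-1})$ as $\lambda\to\pm\infty$.

\begin{lemma} \label{l: one scale}
Let $0<t\le1/4$.
\begin{enumerate}
\item[(i)] If $\psi$ is in $\cE$ and $f\in L^2(M)$ is supported in
$B(p,r)$, then $\psi(t\cD)f$ is in $(Q^k_{B(p,r+t)})^\perp$.
\item[(ii)] If $\psi$ is in $\cE_0$ and $a$ is an $H^1$-atom associated
to a ball of radius $r\le t$, then
$\norm{\psi(t\cD)a}{\Xat}\le C\,r/t$.
\item[(iii)] If $\psi$ is in $\cE_0$, then
$\norm{\psi(t\cD)f}{\Xat}\le C\,\norm{f}{1}$ for every $f$ in
$L^1(M)\cap L^2(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First we prove (i). The function
$\theta(\lambda)=\lambda^{-2k-2}\psi(\lambda)$ is even, entire, of
exponential type at most $1$, and bounded and integrable on $\BR$. By the
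Paley--Wiener theorem its Fourier transform $\widehat\theta$ vanishes
outside $[-1,1]$, so that
$$
\theta(t\cD)f=\frac1{2\pi}\int_{-1}^1\widehat\theta(s)\,\cos(st\cD)f\wrt s.
$$
By finite propagation speed, $w=t^{2k+2}\,\theta(t\cD)f$ is supported in
$B(p,r+t)$. By the spectral theorem, $w$ is in $\Dom(\cL^{k+1})$ and
$\psi(t\cD)f=\cL^k(\cL w)$. Formula \eqref{f: Green} with $V=1$ shows
that $\cL w$ has integral $0$, and Proposition~\ref{p: cancellation}~(ii)
applies.

Now suppose that $\psi$ is in $\cE_0$ and that $f\in L^2(M)$ is supported
in $B(p,r)$, with $r\le t$. From (i), \eqref{f: one atom},
Lemma~\ref{l: size} and \eqref{f: volume} we obtain
\begin{equation} \label{f: piece}
\norm{\psi(t\cD)f}{\Xat}
\le\mu\bigl(B(p,2t)\bigr)^{1/2}\,\norm{\psi(t\cD)f}{2}
\le C\,\delta\,\norm{f}{1}.
\end{equation}
With $f=a$ and $\delta=r/t$, this is (ii).

To prove (iii), partition $M$ into countably many Borel sets $E_i$, each
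contained in a ball of radius $t$. Then
$\psi(t\cD)f=\sum_i\psi(t\cD)(\One_{E_i}f)$ in $L^2(M)$. By
\eqref{f: subadditive} and \eqref{f: piece} with $\delta=1$,
\[
\norm{\psi(t\cD)f}{\Xat}\le C\sum_i\norm{\One_{E_i}f}{1}
=C\,\norm{f}{1}. \qedhere
\]
\end{proof}

It remains to choose the operator $\cP$. Let $\omega$ be the Fourier
transform of a smooth even function with integral $1$ and support in
$[-1/(k+2),1/(k+2)]$, and set
$$
\varphi=1-(1-\omega)^{k+2}.
$$
This is a polynomial in $\omega$ of degree $k+2$ without constant term.
Hence $\varphi$ is an even entire function of exponential type at most
$1$, rapidly decreasing on $\BR$. Since $1-\omega(\lambda)=O(\lambda^2)$,
we have $1-\varphi(\lambda)=O(\lambda^{2k+4})$ at the origin.
Consequently $1-\varphi$ is in $\cE$, and the functions
$$
\psi(\lambda)=\varphi(\lambda/4)-\varphi(\lambda),\qquad
\eta(\lambda)=\lambda^{-2}\,\psi(\lambda),\qquad
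\zeta(\lambda)=\lambda^{2k+2}\,\varphi(\lambda)
$$
are in $\cE_0$. For $j\ge1$ put $t_j=4^{-j}$ and $\cP_j=\varphi(t_j\cD)$,
and write $\cP$ for $\cP_1$. Then $\cP_{j+1}-\cP_j=\psi(t_j\cD)$, and
$\cP_j$ tends strongly to $\cI$ on $L^2(M)$.

\begin{proof}[Proof of Lemma~\ref{l: main}]
Let $a$ be an $H^1$-atom associated to $B(p,r)$, with $r\le3/4$.

\emph{Step I: the identity.} Define
$$
g=\sigma\sum_{i=1}^k\cU^ia
\qquad\text{and}\qquad
h=\sigma^{-1}\sum_{i=1}^k\cR^ia.
$$
These functions are in $L^1(M)\cap L^2(M)$, and
$\norm{g}{1}+\norm{h}{1}\le C$. Since $\cI-\cU=\sigma\cL^{-1}\cU$ and
$\cI-\cR=\sigma^{-1}\cL\cR$, the formula
$1-x^k=(1-x)\sum_{i=0}^{k-1}x^i$ gives
$$
\cU^ka=a-\cL^{-1}g
\qquad\text{and}\qquad
\cR^ka=a-\cL h.
$$
Also $\cU^k=\sigma^{-k}\cL^k\cR^k$. Therefore
\begin{align*}
\cU^ka&=(\cI-\cP)\,\cU^ka+\sigma^{-k}\cL^k\cP\,\cR^ka\\
&=(\cI-\cP)a-\cL^{-1}(\cI-\cP)g
+\sigma^{-k}\cL^k\cP a-\sigma^{-k}\cL^{k+1}\cP h,
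\end{align*}
which is \eqref{f: identity}. We show that each of the four terms has
norm at most $C$ in $\Xat(M)$.

\emph{Step II: the terms containing $g$ and $h$.} In $L^2(M)$ we have
$$
\cL^{-1}(\cI-\cP)g=\sum_{j=1}^\infty\cL^{-1}\psi(t_j\cD)g
=\sum_{j=1}^\infty t_j^2\,\eta(t_j\cD)g
$$
and $\cL^{k+1}\cP h=4^{2k+2}\,\zeta(t_1\cD)h$. By
Lemma~\ref{l: one scale}~(iii) and \eqref{f: subadditive}, the norms of
these two functions in $\Xat(M)$ are at most
$C\sum_jt_j^2\,\norm{g}{1}\le C$ and $C\,\norm{h}{1}\le C$.

\emph{Step III: the terms containing $a$.} Let $J$ be the least positive
integer with $t_J\le r$, and write
$$
(\cI-\cP)a=(1-\varphi)(t_J\cD)a+\sum_{1\le j<J}\psi(t_j\cD)a.
$$
To the first summand we apply Lemma~\ref{l: one scale}~(i) and
\eqref{f: one atom}, noting that $r+t_J\le\min(2r,1)$. In the others
$t_j>r$, and we apply Lemma~\ref{l: one scale}~(ii). In view of
\eqref{f: volume},
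$$
\norm{(\cI-\cP)a}{\Xat}
\le\mu\bigl(B(p,2r)\bigr)^{1/2}\,\norm{a}{2}\,\sup_{\BR}|1-\varphi|
+C\sum_{1\le j<J}\frac r{t_j}\le C.
$$

Finally, let $B=B(p,1)$. Since $a$ is supported in $B(p,3/4)$, the
function $(\cI-\cP)a$ is in $L^2_0(B)$, by Lemma~\ref{l: one scale}~(i)
and Proposition~\ref{p: cancellation}~(i). Hence so is $\cP a$, and
$\cL^k\cP a$ is in $(Q_B^k)^\perp$ by
Proposition~\ref{p: cancellation}~(ii). By \eqref{f: one atom} and
Lemma~\ref{l: size}, applied with $t=1$ to the multiplier
$\lambda^{2k}\varphi(\lambda/4)$,
$$
\norm{\cL^k\cP a}{\Xat}\le\mu(B)^{1/2}\,\norm{\cL^k\cP a}{2}
\le C\,\norm{a}{1}\le C.
$$
This proves Lemma~\ref{l: main}, and with it Theorem~\ref{t: main}.
\end{proof}

\begin{thebibliography}{HLMMY}

\bibitem[AMM]{AMM} P. Auscher, A. McIntosh and A.J. Morris,
Calder\'on reproducing formulas and applications to Hardy spaces,
\emph{Rev. Mat. Iberoam.} \textbf{31} (2015), 865--900.

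\bibitem[BGL]{BGL} D. Bakry, I. Gentil and M. Ledoux,
\emph{Analysis and Geometry of Markov Diffusion Operators},
Grundlehren Math. Wiss. \textbf{348}, Springer, 2014.

\bibitem[CMM]{CMM} A. Carbonaro, G. Mauceri and S. Meda,
$H^1$ and $BMO$ for certain locally doubling metric measure spaces,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} \textbf{8} (2009), 543--582.

\bibitem[CMcM]{CMcM} A. Carbonaro, A. McIntosh and A.J. Morris,
Local Hardy spaces of differential forms on Riemannian manifolds,
\emph{J. Geom. Anal.} \textbf{23} (2013), 106--169.

\bibitem[Ch]{Ch} I. Chavel,
\emph{Riemannian Geometry: A Modern Introduction},
Cambridge University Press, 1993.

\bibitem[CGT]{CGT} J. Cheeger, M. Gromov and M. Taylor,
Finite propagation speed, kernel estimates for functions of the Laplace
operator, and the geometry of complete Riemannian manifolds,
\emph{J. Diff. Geom.} \textbf{17} (1982), 15--53.

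\bibitem[DKKP]{DKKP} S. Dekel, G. Kerkyacharian, G. Kyriazis and
P. Petrushev,
Hardy spaces associated with non-negative self-adjoint operators,
\emph{Studia Math.} \textbf{239} (2017), 17--54.

\bibitem[HLMMY]{HLMMY} S. Hofmann, G. Lu, D. Mitrea, M. Mitrea and L. Yan,
Hardy spaces associated to non-negative self-adjoint operators satisfying
Davies--Gaffney estimates,
\emph{Mem. Amer. Math. Soc.} \textbf{214} (2011), no.~1007.

\bibitem[LY]{LY} P. Li and S.-T. Yau,
On the parabolic kernel of the Schr\"odinger operator,
\emph{Acta Math.} \textbf{156} (1986), 153--201.

\bibitem[MaMV]{MaMV} A. Martini, S. Meda and M. Vallarino,
A family of Hardy-type spaces on nondoubling manifolds,
\emph{Ann. Mat. Pura Appl.} \textbf{199} (2020), 2061--2085.
Numbering as in \texttt{arXiv:1908.10057}.

\bibitem[MMV1]{MMV1} G. Mauceri, S. Meda and M. Vallarino,
Hardy type spaces on certain noncompact manifolds and applications,
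\emph{J. London Math. Soc.} \textbf{84} (2011), 243--268.
Numbering as in \texttt{arXiv:0812.4209v2}.

\bibitem[MMV2]{MMV2} G. Mauceri, S. Meda and M. Vallarino,
Atomic decomposition of Hardy type spaces on certain noncompact manifolds,
\emph{J. Geom. Anal.} \textbf{22} (2012), 864--891.
Statements and numbering as in \texttt{arXiv:1002.1161v1}.

\bibitem[MMV3]{MMV3} G. Mauceri, S. Meda and M. Vallarino,
Harmonic Bergman spaces, the Poisson equation and the dual of Hardy-type
spaces on certain noncompact manifolds,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} \textbf{14} (2015), 1157--1188.

\end{thebibliography}

\end{document}
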